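# Brochette percolation in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathbb Z^d$, $d\ge3$, select each line parallel to the last coordinate axis independently with probability $\rho$. Open the edges along the selected lines with probability $q$ and all other edges with probability $p$. We prove that for every $\rho>0$ and every $q>p_c(\mathbb Z^d)$ there is an infinite cluster for some $p<p_c(\mathbb Z^d)$. This extends to all dimensions a planar theorem of Duminil-Copin, Hilário, Kozma and Sidoravicius. For $p$ just below $p_c(\mathbb Z^d)$ we also show that the truncated connectivity function decays more slowly than any stretched exponential. Finally, at $p=p_c(\mathbb Z^d)$, an infinite cluster appears upon reinforcing an arbitrarily dependent random set of edges, provided that its gaps have a large enough exponential moment.

## 1 Introduction

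The critical point $p_c=p_c(\mathbb Z^d)$ of Bernoulli bond percolation is sensitive to local changes. By the argument of Aizenman and Grimmett [AG91], raising the parameter above $p_c$ on a periodic set of edges allows one to lower it below $p_c$ everywhere else and still have an infinite cluster. This article treats the case in which the reinforced set is random and consists of entire lines.

Picture a porous block that just fails to let water through. Push parallel rods into it at random positions, made of a slightly more permeable material. The rods may be very sparse, and each one conducts only over short distances. The question is whether together they make the block permeable.

To define the model, let $\pi:\mathbb Z^d\to\mathbb Z^{d-1}$ forget the last coordinate. Call an edge *vertical* if its endpoints have the same projection. Let $\Lambda\subset\mathbb Z^{d-1}$ contain each site independently with probability $\rho$. Given $\Lambda$, open the edges independently: vertical edges above $\Lambda$ with probability $q$, and all others with probability $p$. We write $\mathbb P^\Lambda_{p,q}$ for this conditional law and $\mathbb P_{p,q,\rho}$ for its average over $\Lambda$. Following [DHKS18], we call the model *brochette percolation*.

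Our main result says that every reinforcement of this kind, however weak and sparse, moves the critical point.

**Theorem 1.1.** *Let $d\ge3$, $\rho>0$ and $q>p_c$. There exists $p<p_c$ such that*
$$\mathbb P^\Lambda_{p,q}(\mathbf 0\leftrightarrow\infty)>0\quad\text{for almost every }\Lambda .$$

For $d=2$ this is the main theorem of [DHKS18], where the letters $p$ and $q$ are interchanged. A version for two-dimensional slabs is proved in [CSS24]. Both proofs rely on planar crossing estimates. We know of no earlier proof on $\mathbb Z^d$ for any $d\ge3$.

The part of the supercritical phase found in Theorem 1.1 is unlike supercritical Bernoulli percolation, where the radius of a finite cluster has an exponential tail. Let $B(n)=[-n,n]^d\cap\mathbb Z^d$.

**Theorem 1.2.** *Let $d\ge3$, $\rho\in(0,1)$ and $q\in(p_c,1)$. There exists $p_0<p_c$ such that, for every $p\in(p_0,p_c)$, the model percolates and there is $\alpha<\infty$ with*
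$$\mathbb P_{p,q,\rho}\big(\mathbf 0\leftrightarrow\partial B(n),\ \mathbf 0\nleftrightarrow\infty\big)\ \ge\ \exp\big(-\alpha(\log n)^{d-1}\big)\quad\text{for all }n\ge2 .$$

At $p=p_c$ the reinforced set needs neither independence nor invariance.

**Theorem 1.3.** *Let $d\ge2$ and $q>p_c$. There exists $b=b(d,q)\in(1,\infty)$ with the following property. Let $\mathcal E$ be any random set of edges such that*
$$\sup_e\ \mathbb E\big[b^{\operatorname{dist}(e,\mathcal E)}\big]<\infty .$$
*Then, almost surely, independent percolation with parameter $q$ on $\mathcal E$ and $p_c$ elsewhere has an infinite cluster.*

The hypothesis holds at every positive intensity for the edges meeting a Poisson cylinder set [TW12] when $d\ge3$, and for the trace of random interlacements [Szn10] when $d\ge4$. These sets miss a ball of large radius $m$ with probability at most $e^{-cm^{d-1}}$ and $e^{-cm^{d-2}}$, respectively.

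The rest of this section describes the difficulty, the proofs and the origin of their ingredients.

**Infinite-range dependencies.** A box of side $n$ typically contains tubes of width of order $(\log n)^{1/(d-1)}$ that hold no selected line. The Aizenman–Grimmett argument loses a factor exponential in this width. Inside the box it therefore compares the model only with Bernoulli percolation at $p_c+n^{-o(1)}$.

In the plane, a polynomial bound on the correlation length is what makes comparisons of this kind useful. The bound $\exp(C|p-p_c|^{-2})$ proved in [DKT21] for general $d$ is too weak for the purpose. Our proof uses no estimate on the correlation length.

**Working in the projection.** As in the Bernoulli line percolation of Hilário and Sidoravicius [HS19], the disorder is independent in the projection. Three facts that we use have counterparts in their paper.

1. A cluster with bounded projection is finite [HS19, Lemmas 3.1 and 3.2]. Hence an infinite cluster must travel sideways.
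2. If blocks are arranged so that each line meets a bounded number of them, the dependence has finite range [HS19, Section 4.4].
3. The environment in a tube of logarithmic width can be prescribed at a cost that depends only on its cross-section, and such a tube is wide enough to be crossed. This is the mechanism of [HS19, Theorem 1.2].

The first two enter the renormalisation step in the proof of Theorem 1.1, and the third, which we borrow from [HS19], gives Theorem 1.2. The exploration that we run in the projection is the dynamic renormalisation of Grimmett and Marstrand [GM90], in the seedless form of [MT17, DKT21].

**A cheap path to infinity.** To start the renormalisation we need percolation at $p=p_c$. Give each edge a weight measuring the extra intensity needed to open it. We show that there is an infinite path of arbitrarily small *total* weight. This path is chosen without looking at $\Lambda$, so a union bound shows that the environment is likely to open all of it, whatever its correlations.

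The path is obtained by running in continuous time the argument of Duminil-Copin and Tassion [DT16] for the mean-field lower bound. In the plane, finiteness of such critical passage times was studied in [Zha99] and characterised in [DLW17].

**Related models.** Models in which columns are removed from $\mathbb Z^3$ before Bernoulli percolation is performed are studied in [GHS17, HSS22]. In [HSS22] the critical point is shown to stay uniformly below that of $\mathbb Z^2$ as long as the retained columns are supercritical. That comparison is with a planar threshold, whereas Theorem 1.1 concerns the threshold of $\mathbb Z^d$ itself.

**Open problems.**

**Problem 1:** Does *weakening* the selected lines always raise the critical point strictly?

**Problem 2:** How does the shift in Theorem 1.1 depend on $\rho$ and $q-p_c$? Our proof gives no rate.

**Problem 3:** Is there a matching upper bound in Theorem 1.2?

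## 2 Mathematical setting

Distances are taken in the supremum norm $|\cdot|$. We write $B(x,n)=x+B(n)$ and $\partial B(n)=\{x:|x|=n\}$. An edge *lies in* a set of vertices if both its endpoints belong to the set, and *touches* the set if at least one does. A configuration is identified with its set of open edges.

The distance between two edges is the least distance between their endpoints. For a set $\mathcal E$ of edges put $r_{\mathcal E}(e)=\operatorname{dist}(e,\mathcal E)$. When $\mathcal E$ is the set of vertical edges above $\Lambda$, this equals
$$r_\Lambda(e)=\min\{|\pi(x)-c|:\ x\in e,\ c\in\Lambda\},$$
with $r_\emptyset=\infty$. If $\Lambda$ has density $\rho$, then
$$\mathbb P(r_\Lambda(e)>m)\le(1-\rho)^{(2m+1)^{d-1}}.\tag{2.1}$$
For $d\ge3$, all exponential moments of $r_\Lambda(e)$ are therefore finite.

By monotonicity we may assume $q<1$ and $\rho<1$ throughout. A product measure is *admissible* if all its parameters belong to $[p_c/2,q]$. Under such a measure each edge takes each of its two states with probability at least
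$$\kappa=\min\{p_c/2,\ 1-q\}.$$
An admissible measure *percolates* if $\mathbf 0\leftrightarrow\infty$ has positive probability. This is equivalent to the almost sure existence of an infinite cluster. The set of $\Lambda$ for which $\mathbb P^\Lambda_{p,q}$ percolates is thus translation invariant, and it has probability $0$ or $1$.

Let $\mathbb P_p$ denote homogeneous bond percolation. Besides Russo's formula and the Harris–FKG inequality, we use the following results.

**(A)** [DT16] For every finite $S\ni\mathbf 0$,
$$p_c\sum_{x\in S,\ y\notin S,\ x\sim y}\mathbb P_{p_c}(\mathbf 0\leftrightarrow x\text{ in }S)\ \ge\ 1 .$$

**(B)** (Menshikov, Aizenman–Barsky; see [DT16].) For $p<p_c$ there is $\psi>0$ such that $\mathbb P_p(\mathbf 0\leftrightarrow\partial B(n))\le e^{-\psi n}$ for all $n$.

**(C)** [BK89] Suppose that a bond percolation on $\mathbb Z^d$ is translation invariant, and that the conditional probability of an edge being open, given all other edges, is bounded away from $0$ and $1$. Then almost surely it has at most one infinite cluster.

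The standard supercritical block construction is needed only for Theorem 1.2 and is recalled in the Appendix.

## 3 Percolation at the critical point

This section proves Theorem 1.3 and two propositions that are used again in Section 4.

### 3.1 Spreading the reinforcement

The following lemma is the local step of [AG91]; see also [BBR14]. A proof is given in the Appendix.

**Lemma 3.1.** *There is $C_0=C_0(d,q)\ge1$ with the following property. Let $\mu$ be admissible and let $z\in\mathbb Z^d\cup\{\infty\}$. If the edges $e$ and $f$ share a vertex $x$ such that $\mathbf 0,z\notin B(x,1)$, then*
$$\mu(e\text{ is pivotal for }\mathbf 0\leftrightarrow z)\le C_0\,\mu(f\text{ is pivotal for }\mathbf 0\leftrightarrow z).$$

It allows us to trade the reinforcement for a gain on every edge, decaying exponentially with the distance to the reinforced set.

**Proposition 3.2.** *For every $J\ge1$ there is $a=a(d,q,J)\in(0,1)$, with $Ja\le q-p_c$, such that the following holds for all $p\in[p_c/2,p_c]$ and every non-empty set of edges $\mathcal E$. If the product measure with parameters*
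$$p+Ja^{1+r_{\mathcal E}(e)}\tag{3.1}$$
*percolates, then so does the product measure with parameter $q$ on $\mathcal E$ and $p$ elsewhere.*

*Proof.* Write $r=r_{\mathcal E}$ and let $f(e)$ be an edge of $\mathcal E$ nearest to $e$. For given $f$ and $m$, at most $C(1+m)^d$ edges $e$ satisfy $f(e)=f$ and $r(e)=m$, where $C=C(d)$.

Call $e$ *regular* if neither $e$ nor $f(e)$ lies in $B(1)$. In that case an endpoint of $e$ is joined to an endpoint of $f(e)$ by a lattice path that avoids $B(1)$ and has length at most a constant times $1+r(e)$. Apply Lemma 3.1 with $z=\infty$ at each vertex of this path. We get $C_1=C_1(d,q)\ge1$ such that, for every admissible $\mu$,
$$\mu(e\text{ is pivotal})\le C_1^{1+r(e)}\,\mu(f(e)\text{ is pivotal}).\tag{3.2}$$
Choose $a$ so small that
$$Ja+J\sum_{m\ge0}C(1+m)^d(C_1a)^{1+m}\le q-p_c .\tag{3.3}$$

The sum of $a^{1+r(e)}$ over the irregular edges is finite. By the Borel–Cantelli lemma, lowering their parameters in (3.1) to $p$ closes only finitely many edges in the monotone coupling. The resulting measure $\mu_0$ therefore still percolates.

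Fix $n$ and let $E$ be the set of regular edges lying in $B(n)$. For $t\in[0,1]$, define $\mu_t$ by making the following two changes to $\mu_0$ for every $e\in E$:

- lower the parameter of $e$ by $tJa^{1+r(e)}$;
- raise the parameter of $f(e)$ by $tJ(C_1a)^{1+r(e)}$.

By (3.3), every $\mu_t$ is admissible. Only finitely many parameters vary, so Russo's formula applies to $\{\mathbf 0\leftrightarrow\infty\}$. Together with (3.2) it gives
$$\frac{d}{dt}\mu_t(\mathbf 0\leftrightarrow\infty)=J\sum_{e\in E}a^{1+r(e)}\Big(C_1^{1+r(e)}\mu_t(f(e)\text{ pivotal})-\mu_t(e\text{ pivotal})\Big)\ge0 .$$

Inside $B(n)$, the parameters of $\mu_1$ are at most $q$ on $\mathcal E$ and equal to $p$ elsewhere. So the second measure in the statement gives $\{\mathbf 0\leftrightarrow\partial B(n)\}$ probability at least $\mu_0(\mathbf 0\leftrightarrow\infty)>0$. Let $n\to\infty$. ∎

### 3.2 A cheap path to infinity

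Let $(\tau_e)$ be independent weights. Each equals $0$ with probability $p_c$ and is otherwise exponential with mean one. The weight of a path is the sum of the weights of its edges.

**Lemma 3.3.** *For every $t>0$, with probability at least $1-e^{-t}$ there is an infinite self-avoiding path from $\mathbf 0$ of weight at most $t$.*

*Proof.* Fix $n$. Let $T(x)$ be the least weight of a path from $x$ to the complement of $B(n)$, and put
$$S_t=\{x:\ T(x)>t\}\subset B(n).$$

Condition on $S_t=S$ and on the values $T(y)$ for $y\notin S$. These data determine $(S_u)_{u\le t}$. Optimal paths from vertices outside $S$ stay outside $S$, so the conditioning says nothing about the edges lying in $S$. About an edge $xy$ with $x\in S$ and $y\notin S$ it says only that $\tau_{xy}>t-T(y)$. Since $t-T(y)\ge0$, the excesses $\tau_{xy}-(t-T(y))$ are independent exponentials of mean one.

Thus $(S_t)$ is a Markov chain on the subsets of $B(n)$. In state $S$, each boundary edge $xy$ rings at rate one. When it rings, the vertices joined to $x$ by edges of weight zero lying in $S$ are removed. If $\mathbf 0\in S$, the origin is therefore removed at rate
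$$\sum_{x\in S,\ y\notin S,\ x\sim y}\mathbb P_{p_c}(\mathbf 0\leftrightarrow x\text{ in }S),$$
which is at least $1$ by (A). Hence $\mathbb P(T(\mathbf 0)>t)\le e^{-t}$.

The events $\{T(\mathbf 0)\le t\}$ decrease with $n$, so their intersection has probability at least $1-e^{-t}$. On this intersection, the finite self-avoiding paths from $\mathbf 0$ of weight at most $t$ form an infinite, locally finite tree. König's lemma provides the infinite path. ∎

**Proposition 3.4.** *Let $(\lambda_e)$ be positive random variables, with any joint law, such that $K=\sup_e\mathbb E[1/\lambda_e]<\infty$. Given $\lambda$, open the edges independently with probabilities $1-(1-p_c)e^{-\lambda_e}$. Then*
$$\lim_{k\to\infty}\ \inf_{S:\ \#S\ge k}\ \mathbb P(S\leftrightarrow\infty)=1 .$$
*In particular, there is almost surely an infinite cluster.*

*Proof.* Take $\tau$ independent of $\lambda$, and realise the model by opening $e$ when $\tau_e\le\lambda_e$. Fix $t>0$. Let $X_x$ be the indicator that some infinite self-avoiding path from $x$ has weight at most $t$.

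The field $X$ is stationary, with mean at least $1-e^{-t}$ by Lemma 3.3. The law of $\tau$ is mixing, so $\operatorname{Cov}(X_{\mathbf 0},X_x)\to0$ as $|x|\to\infty$. For finite $S$ and any $m$,
$$\operatorname{Var}\Big(\frac1{\#S}\sum_{x\in S}X_x\Big)\le\frac{\#B(m)}{\#S}+\sup_{|x|>m}|\operatorname{Cov}(X_{\mathbf 0},X_x)| .$$
By Chebyshev's inequality, the probability that $X$ vanishes on $S$ tends to $0$ as $\#S\to\infty$, uniformly in $S$.

When $X$ does not vanish on $S$, let $\gamma$ be the lexicographically first infinite self-avoiding path from $S$ of weight at most $t$. It is a function of $\tau$ alone. Markov's inequality gives $\mathbb P(\lambda_e<s)\le Ks$ for every $s\ge0$, so
$$\mathbb P(\gamma\text{ is not open}\mid\tau)\le\sum_{e\in\gamma}K\tau_e\le Kt .$$
The limit in the statement is therefore at least $1-Kt$, and $t$ is arbitrary. ∎

### 3.3 Proof of Theorem 1.3

Take $a$ from Proposition 3.2 with $J=1$. Put $b=1/a$ and $\lambda_e=a^{1+r_{\mathcal E}(e)}$. The hypothesis of the theorem says that $\sup_e\mathbb E[1/\lambda_e]<\infty$.

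Since $1-(1-p_c)e^{-\lambda_e}\le p_c+\lambda_e$, Proposition 3.4 shows that the measure (3.1) with $p=p_c$ percolates for almost every $\mathcal E$. Proposition 3.2 completes the proof. ∎

## 4 Percolation below the critical point

From now on $d\ge3$. We split the reinforcement into a fixed number of independent layers and grow a cluster by steps indexed by the edges of a planar lattice in the projection. Each line is involved in a bounded number of steps, so every step can use a part of the environment that has not been examined before.

Fix $J=392$, a number explained in Subsection 4.3. Take the corresponding $a$ from Proposition 3.2, and define $\rho'>0$ by $1-(1-\rho')^J=\rho$.

**Definition 4.1.** A *layer* consists of a Bernoulli set $\Lambda'\subset\mathbb Z^{d-1}$ of density $\rho'$ and of independent exponential variables $(\xi_e)$ of mean one, independent of $\Lambda'$. The layer *marks* $e$ if $\xi_e\le a^{1+r_{\Lambda'}(e)}$. We denote the set of marked edges by $\eta$.

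Let $\omega$ have law $\mathbb P_p$, and let $\eta^1,\dots,\eta^J$ be independent layers, independent of $\omega$, with sets $\Lambda^1,\dots,\Lambda^J$. The union $\Lambda=\bigcup_j\Lambda^j$ is Bernoulli with density $\rho$. Given the sets $\Lambda^j$, the configuration
$$\omega\cup\eta^1\cup\dots\cup\eta^J\tag{4.1}$$
is an independent percolation with parameters at most $p+Ja^{1+r_\Lambda(e)}$.

By Proposition 3.2 and the zero–one law of Section 2, Theorem 1.1 follows once we find $p\in[p_c/2,p_c)$ for which (4.1) has an infinite cluster with positive probability.

### 4.1 Crossing events in a block

For positive integers $L$ and $h$, consider the block $Q=[-L,L]^{d-1}\times[-h,h]$ of $\mathbb Z^d$. For $i\le d-1$ and $\sigma\in\{-1,1\}^{d-1}$, define the *facet*
$$F(i,\sigma)=\{y\in Q:\ y_i=\sigma_iL,\ \ \sigma_jy_j\ge0\text{ for all }j\le d-1\}.$$
The $\nu=(d-1)2^{d-1}$ facets cover the lateral boundary of $Q$. The symmetries of $\mathbb Z^{d-1}$ that fix the origin act transitively on them.

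Given a layer and $x\in\mathbb Z^d$, let $\eta[x]$ be the set of edges lying in $x+Q$ that are marked when $\Lambda'$ is replaced by
$$\Lambda'\cap\big(\pi(x)+[-2L,2L]^{d-1}\big).$$
Then $\eta[x]\subset\eta$, and the two sets agree on each edge $e$ of $x+Q$ with $r_{\Lambda'}(e)\le L$.

**Lemma 4.2.** *For all $\varepsilon>0$ and $L_0$ there exist $p\in[p_c/2,p_c)$ and integers $k,L,h$, with $L\ge L_0$ and $L,h>k$, such that the following holds. For every facet $F$ and every connected set $S\ni\mathbf 0$ with $k$ vertices,*
$$\mathbb P\big(S\leftrightarrow F\text{ in }Q\text{ by edges of }\omega\cup\eta[\mathbf 0]\big)\ge1-\varepsilon .$$

*Proof.* Start with $p=p_c$ and put $\zeta=\omega\cup\eta$. Given $\Lambda'$, the law of $\zeta$ is admissible. Averaged over $\Lambda'$, it is invariant under the translations of $\mathbb Z^d$ and the symmetries of $\mathbb Z^{d-1}$. It is positively associated, because $\zeta$ is a monotone function of independent variables.

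Choose $\delta>0$ with $3\delta+(2\delta)^{1/\nu}<\varepsilon$. We fix the other constants in four steps.

*Choice of $k$.* The configuration $\zeta$ is the model of Proposition 3.4 with $\lambda_e=a^{1+r_{\Lambda'}(e)}$, and $\sup_e\mathbb E[1/\lambda_e]<\infty$ by (2.1). Choose $k$ so that $\mathbb P(S\leftrightarrow\infty)\ge1-\delta$ whenever $\#S\ge k$.

*Choice of $L$.* By (C), the infinite cluster of $\zeta$ is unique. So there is $M>k$ for which the event
$$U=\{\text{any two vertices of }B(k)\text{ connected to }\partial B(M)\text{ are connected in }B(M)\}$$
has probability at least $1-\delta$. Choose $L>\max\{M,L_0\}$ so large that, with probability at least $1-\delta$, every site of $[-L,L]^{d-1}$ is within distance $L$ of $\Lambda'$. This is possible by a union bound, as in (2.1). On this event, $\eta[\mathbf 0]$ and $\eta$ agree in $Q$ for every $h$.

*Choice of $h$.* Consider the tube $[-L,L]^{d-1}\times\mathbb Z$. Given $\Lambda'$, the vertical edges of the tube between two consecutive heights are all closed with probability at least $\kappa^{(2L+1)^{d-1}}$, independently for different heights. Hence the tube almost surely contains no infinite open path, and every infinite open path from $B(k)$ reaches its lateral boundary.

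For some $h>M$, the box $B(k)$ is therefore connected in $Q$ to at least one facet with probability at least $1-2\delta$. The $\nu$ events $\{B(k)\leftrightarrow F\text{ in }Q\}$ are increasing and have equal probabilities. The Harris–FKG inequality, applied to their complements, gives
$$\mathbb P(B(k)\leftrightarrow F\text{ in }Q)\ge1-(2\delta)^{1/\nu}\quad\text{for every facet }F .$$

*Choice of $p$.* A set $S$ as in the statement is contained in $B(k)$. If $S\leftrightarrow\infty$, if $B(k)\leftrightarrow F$ in $Q$, and if $U$ occurs, then $S\leftrightarrow F$ in $Q$. So at $p=p_c$ the probability in the statement is at least $1-3\delta-(2\delta)^{1/\nu}>1-\varepsilon$.

This probability is a polynomial in $p$, and there are finitely many pairs $(S,F)$. The inequality therefore persists for some $p\in[p_c/2,p_c)$. ∎

### 4.2 Extending an explored cluster

Choose $N$, and then $L_0$, so that for every edge $e$
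$$\mathbb E\exp\big(-Na^{1+r_{\Lambda'}(e)}\big)\le\tfrac1{16},\qquad\mathbb P(r_{\Lambda'}(e)>L_0)\le\tfrac1{16}.\tag{4.2}$$
Apply Lemma 4.2 with this $L_0$ and $\varepsilon=\kappa^N/8$. This fixes $p,k,L,h$ for the rest of the section.

Let $\mathcal C$ be a finite connected set with at least $k$ vertices, and let $x\in\mathcal C$. Let $\eta,\eta'$ be independent layers, independent of $\omega$. The *extension* $\mathcal C^+$ of $\mathcal C$ at $x$ consists of $\mathcal C$ and of all vertices reached by a path in $x+Q$ such that:

- its first edge goes from $\mathcal C$ to the complement of $\mathcal C$ and belongs to $\eta'[x]$;
- its other edges do not touch $\mathcal C$ and belong to $\omega\cup\eta[x]$.

The set $\mathcal C^+$ is finite and connected. It does not depend on the values of $\omega$ on the edges touching $\mathcal C$. Moreover, once the layers are fixed, the event $\{\mathcal C^+=A\}$ depends on $\omega$ only through the edges touching $A$.

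**Lemma 4.3.** *For every facet $F$, the set $\mathcal C^+$ meets $x+F$ with probability at least $3/4$.*

*Proof.* We may assume that $\mathcal C$ does not meet $x+F$. Let $\mathcal K$ be the set of edges $uv$ lying in $x+Q$ such that $u\in\mathcal C$, $v\notin\mathcal C$, and $v$ is connected to $x+F$ in $(x+Q)\setminus\mathcal C$ by edges of $\omega\cup\eta[x]$. It suffices that $\eta'[x]$ contain an edge of $\mathcal K$.

We first show that $\mathcal K$ is likely to be large. Take a connected set $S\subset\mathcal C$ with $k$ vertices that contains $x$. Any $(\omega\cup\eta[x])$-open path in $x+Q$ from $S$ to $x+F$ leaves $\mathcal C$ for the last time through an edge of $\mathcal K$.

Condition on the set $\Lambda'$ of the layer $\eta$ and on the states in $\omega\cup\eta[x]$ of the edges not touching $\mathcal C$. Then $\mathcal K$ is determined, and its edges are closed independently, each with probability at least $\kappa$. Lemma 4.2 gives
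$$\kappa^N\,\mathbb P(\#\mathcal K<N)\le\mathbb P(S\nleftrightarrow x+F\text{ in }x+Q)\le\varepsilon,$$
so $\mathbb P(\#\mathcal K<N)\le1/8$.

Now fix $N$ distinct edges $e_1,\dots,e_N$ lying in $x+Q$. Let $\lambda_i$ be the threshold with which the exponential variable of $e_i$ is compared in the definition of $\eta'[x]$. By convexity and (4.2),
$$\mathbb P(e_1,\dots,e_N\notin\eta'[x])=\mathbb E\,e^{-\sum_i\lambda_i}\le\frac1N\sum_{i=1}^N\mathbb E\,e^{-N\lambda_i}\le\frac1{16}+\frac1{16}.$$
This bound holds even if all the edges belong to one line. Since $\eta'$ is independent of $\mathcal K$, the total probability of failure is at most $1/8+1/8$. ∎

### 4.3 Proof of Theorem 1.1

Identify $\mathbb Z^2$ with the plane of the first two coordinates of $\mathbb Z^{d-1}$.

*Sharing out the layers.* Colour each directed edge $(v,w)$ of $\mathbb Z^2$ by its direction and by the class of $v$ in $(\mathbb Z/7\mathbb Z)^2$. There are $4\cdot49=196$ colours. Give two of the $J=392$ layers to each colour.

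Assign to $(v,w)$ those variables of its two layers that are indexed by sites of
$$D_v=Lv+[-3L,3L]^{d-1}$$
or by edges lying in $\pi^{-1}(D_v)$. The sets $D_v$ of distinct edges of the same colour are disjoint. So distinct directed edges receive disjoint, hence independent, families of variables.

*The exploration.* Condition on the event, of positive probability, that all edges lying in $B(k)$ belong to $\omega$. We maintain a finite set $\mathcal C\subset\mathbb Z^d$ and a set of *reached* sites of $\mathbb Z^2$. To each reached site $v$ we attach a vertex $x_v\in\mathcal C$ with
$$|\pi(x_v)-Lv|\le L .\tag{4.3}$$
Initially $\mathcal C=B(k)$, only the origin is reached, and its vertex is $\mathbf 0$.

At each stage take the first untested edge $(v,w)$, in some fixed order, with $v$ reached and $w$ not reached. If there is none, stop. Otherwise test it as follows.

Let $i\in\{1,2\}$ be its direction, and let $o=\pi(x_v)-Lv$. Put $\sigma_i=w_i-v_i$, and for $j\ne i$ choose $\sigma_j$ with $\sigma_jo_j\le0$. Replace $\mathcal C$ by its extension at $x_v$, using the two layers of the colour of $(v,w)$. By (4.3), only layer variables assigned to $(v,w)$ are involved.

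The test *succeeds* if the new set meets $x_v+F(i,\sigma)$. In that case declare $w$ reached, and let $x_w$ be the first vertex of the intersection. The $i$-th coordinate of $\pi(x_w)-Lw$ is $o_i$. Each other coordinate is the sum of two numbers in $[-L,L]$ of opposite signs. Hence (4.3) holds for $w$.

*Probability of success.* Let the history consist of the current set $\mathcal C$, the values of $\omega$ on the edges touching $\mathcal C$, and the variables assigned to the edges already tested. We use the properties of $\mathcal C^+$ stated before Lemma 4.3. By induction, given the history, the remaining values of $\omega$ and the variables assigned to untested edges are independent and have their original laws.

The next extension uses only these variables. By Lemma 4.3, each test succeeds with conditional probability at least $3/4$.

*Conclusion.* Each edge of $\mathbb Z^2$ is tested at most once. We can therefore couple the exploration with bond percolation of parameter $3/4$ on $\mathbb Z^2$ so that every tested edge that is open succeeds.

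If the exploration stops, all edges leaving the reached set have failed, and the open cluster of the origin is finite. Since $3/4>p_c(\mathbb Z^2)=1/2$, with positive probability the exploration never stops and infinitely many sites are reached. Then $\mathcal C$ grows without bound, by (4.3).

All vertices of $\mathcal C$ are connected to $\mathbf 0$ in (4.1). So (4.1) has an infinite cluster with positive probability at our value $p<p_c$. As explained at the start of this section, this proves the theorem. ∎

## 5 Slow decay of the connectivity

We prescribe the environment in a tube of logarithmic width. Its core is fully reinforced and carries a long open path. Around the core is a subcritical shell with no selected line, which isolates that path.

We need the following standard estimate, proved in the Appendix. Write $z_n=(0,\dots,0,n)$.

**Lemma 5.1.** *For every $p'>p_c$ there is $K<\infty$ such that, for all large $n$, there is an integer $R\le K\log n$ with*
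$$\mathbb P_{p'}\big(\mathbf 0\leftrightarrow z_n\text{ in }[-R,R]^{d-1}\times[0,n]\big)\ge n^{-K}.$$

*Proof of Theorem 1.2.* Put $\beta=(q-p_c)/(1+2dC_0)$, with $C_0$ from Lemma 3.1. By Theorem 1.1 and monotonicity, we can choose $p_0<p_c$ with $p_0\ge\max\{p_c/2,\ p_c-\beta\}$ such that the model percolates for all $p>p_0$.

Fix $p\in(p_0,p_c)$ and put $p'=p+\beta>p_c$. Take $K$ and $R$ from Lemma 5.1. Let $R'=R+1+\lceil K'\log n\rceil$, where $K'$ is chosen below. Suppose that
$$\Lambda\cap[-R',R']^{d-1}=[-R,R]^{d-1}.\tag{5.1}$$
This event has probability at least $\min\{\rho,1-\rho\}^{(2R'+1)^{d-1}}$.

*The core.* Start with parameter $p'$ on the edges lying in $[-R,R]^{d-1}\times[0,n]$ and $p$ elsewhere. For each such edge $e$ with an endpoint $x\notin B(1)\cup B(z_n,1)$, choose one such endpoint and let $f(e)$ be the vertical edge going up from it. For $t\in[0,1]$, lower the parameter of $e$ by $t\beta$ and raise that of $f(e)$ by $tC_0\beta$.

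A vertical edge is raised at most $2d$ times, so all these measures are admissible. By Russo's formula and Lemma 3.1, the probability of $\mathbf 0\leftrightarrow z_n$ is non-decreasing in $t$.

At $t=1$ the parameters are at most those of $\mathbb P^\Lambda_{p,q}$, except on the boundedly many edges lying in $B(1)\cup B(z_n,1)$. Changing those costs a constant factor. Hence there is $c=c(d,q)>0$ such that
$$\mathbb P^\Lambda_{p,q}(\mathbf 0\leftrightarrow\partial B(n))\ge cn^{-K}.\tag{5.2}$$

*The shell.* Let $G$ be the event that no open path in
$$\{x:\ R<|\pi(x)|\le R',\ |x_d|\le n\}$$
joins $\{|\pi(x)|=R+1\}$ to $\{|\pi(x)|=R'\}$. By (5.1), all edges lying in this region have parameter $p<p_c$. By (B),
$$\mathbb P^\Lambda_{p,q}(G^c)\le(2n+1)(2R+3)^{d-1}n^{-\psi K'}.$$
Choose $K'$ so that this is at most $\frac c2n^{-K}$ for all large $n$.

*The lids.* Let $H$ be the event that all vertical edges above $[-R',R']^{d-1}$ between heights $n$ and $n+1$, and between heights $-n-1$ and $-n$, are closed. It has probability at least $\kappa^{2(2R'+1)^{d-1}}$ and is independent of $G\cap\{\mathbf 0\leftrightarrow\partial B(n)\}$. On $G\cap H$, the cluster of the origin is contained in $[-R',R']^{d-1}\times[-n,n]$ and so is finite.

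Combining these estimates,
$$\mathbb P_{p,q,\rho}(\mathbf 0\leftrightarrow\partial B(n),\ \mathbf 0\nleftrightarrow\infty)\ \ge\ \frac c2\,n^{-K}\big(\kappa^2\min\{\rho,1-\rho\}\big)^{(2R'+1)^{d-1}}.$$
Since $R'=O(\log n)$, this proves the bound for large $n$. The probability is positive for every $n$, so increasing $\alpha$ covers the remaining values. ∎

## 6 Appendix

### 6.1 Proof of Lemma 3.1

We show that any configuration in which $e$ is pivotal can be changed inside $B(x,2)$ so that $f$ becomes pivotal. The lemma then holds with $C_0=\kappa^{-m}$, where $m$ is the number of edges lying in $B(2)$. When $z=\infty$, "connected to $z$" means "in an infinite cluster".

Close all edges touching $D=B(x,1)$. Now $\mathbf 0\nleftrightarrow z$. Call a vertex *outer* if it is outside $D$ and has a neighbour in $D$. Each outer vertex $u$ has exactly one such neighbour, denoted $u'$.

Originally there was a path from $\mathbf 0$ to $z$ through $e$ whose other edges were open. Its first and last visits to $D$ provide an outer vertex $u$ connected to $\mathbf 0$ and an outer vertex $v$ connected to $z$.

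We first arrange that $u'\ne v'$. Suppose that $u'=v'=w$. Then $u-w$ and $v-w$ are perpendicular unit vectors. The vertex $\tilde u=u-(v-w)$ is an outer vertex adjacent to $u$, and $\tilde u'=w-(v-w)\ne w$. There are two cases.

- If $\tilde u$ is connected to $z$, replace $v$ by $\tilde u$.
- Otherwise, open the edge $u\tilde u$, which does not connect $\mathbf 0$ to $z$, and replace $u$ by $\tilde u$.

In both cases $u'\ne v'$ afterwards.

The graph $D$ is $2$-connected and contains $f$. By Menger's theorem there are two vertex-disjoint paths in $D$ joining $\{u',v'\}$ to the two endpoints of $f$. Open these paths and the edges $uu'$ and $vv'$. All other edges touching $D$ are closed, so $\mathbf 0\leftrightarrow z$ holds if and only if $f$ is open. ∎

### 6.2 Proof of Lemma 5.1

Call $y\in\mathbb Z^d$ *good* if the percolation restricted to $B(my,m)$ has a cluster joining each pair of opposite faces, and no other cluster of diameter at least $m$. For $p'>p_c$, the probability of being good tends to $1$ as $m\to\infty$ [Gri99, Theorem 7.61]. The crossing clusters of neighbouring good sites intersect.

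The field of good sites has a range of dependence that does not depend on $m$. By [LSS97], we can therefore fix $m$ so that it dominates independent site percolation with a parameter $s$ satisfying $8(1-s)\le e^{-2}$.

As in [HS19, Section 6.2], consider the planar strip of sites $(i,0,\dots,0,j)$ with $0\le i\le\lceil\log n\rceil$ and $0\le j\le\lceil n/m\rceil$. If the independent percolation does not cross it from bottom to top, there is a path of closed sites across it, with diagonal steps allowed. Such a path has at least $\lceil\log n\rceil$ sites, so it exists with probability at most
$$(n+1)\big(8(1-s)\big)^{\log n}\le(n+1)n^{-2}.$$

Put $R=m(\lceil\log n\rceil+1)$. For large $n$, with probability at least $1/2$ some open path in $[-R,R]^{d-1}\times[0,n]$ joins height $0$ to height $n$. Hence some fixed pair of vertices at these two heights is connected in this box with probability at least $\frac12(2R+1)^{-2(d-1)}$.

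Join these two vertices to $\mathbf 0$ and to $z_n$ by fixed paths in the box, each of length at most $(d-1)R$. By the Harris–FKG inequality, the probability in the lemma is at least
$$\tfrac12(2R+1)^{-2(d-1)}(p')^{2(d-1)R}.$$
This is at least $n^{-K}$ for a suitable $K$, which we may take so large that $R\le K\log n$. ∎
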